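\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dG}{{}^{\vee}G}
\newcommand{\dM}{{}^{\vee}M}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Int}{\mathrm{Int}}

\title{A short comparison of tempered L-packets\\ over strong real forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Adams-Barbasch-Vogan and Kaletha each parameterize a tempered L-packet,
taken over the strong real forms of a reductive group, by the characters
of a component group. Arancibia Robert and Mezo proved that the two
parameterizations agree. We give a short proof of their theorem. It shows
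that one representation is a direct summand of the other, and it requires
no comparison of component groups.
\end{abstract}

\section{Introduction}

Let $G$ be a quasisplit connected reductive group over $\R$, let
$\Gamma=\mathrm{Gal}(\C/\R)$, and let
$$\phi:W_{\R}\rightarrow \dG^{\Gamma}$$
be an L-homomorphism. Langlands attached to $\phi$ an L-packet for every
inner form of $G$ (\cite{Lan}). For tempered $\phi$, Shelstad labelled the
members of each packet by characters of a component group formed from the
centralizer $\dG_{\phi}$ of the image of $\phi$ (\cite{She}). Not every
character occurs as a label.

There are two ways of turning this labelling into a bijection. Both start
from a Whittaker datum and a finite central subgroup $J\subset G$ defined
over $\R$. Both use the abelian group
$$\cS_{\phi}=\pi_{0}(\dG_{\phi}^{+}),$$
where $\dG_{\phi}^{+}$ is the preimage of $\dG_{\phi}$ in the dual group of
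$G/J$. Adams, Barbasch and Vogan attach to a character $\tau$ of
$\cS_{\phi}$ an irreducible representation $\pi_{\tau}^{\mathrm{ABV}}$ of a
strong real form of type $J$ (\cite[Theorem 10.11]{ABV}). Kaletha, building
on Langlands and Shelstad, attaches to $\tau$ an irreducible representation
$\pi_{\tau}^{\mathrm{KLS}}$ of a rigid inner twist
(\cite[Section 5.6]{Kal}). He also identifies rigid inner twists over $\R$
with strong real forms. Arancibia Robert and Mezo proved the following
(\cite[Theorem 1.1]{AM}).

\begin{thm}
\label{mainthm}
Let $\phi$ be a tempered L-homomorphism and let $\tau$ be a character of
$\cS_{\phi}$. Then
$$\pi_{\tau}^{\mathrm{ABV}}=\pi_{\tau}^{\mathrm{KLS}}$$
as equivalence classes of representations of strong real forms.
\end{thm}

In particular the underlying strong real forms are equivalent, and the two
packets coincide. We know of no proof other than that of \cite{AM}. The
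recent accounts \cite{AA} and \cite{AK} simplify the two constructions
separately, the second for discrete parameters.

The two constructions apply one recipe to different maximal tori of $\dG$.
In \cite{AM} the tori are joined by a chain of Cayley transforms, and an
equality of irreducible representations is carried along the chain by
Hecht-Schmid identities. To keep track of $\tau$, the group $\cS_{\phi}$ is
written as an explicit quotient of a toral component group at each end. An
isomorphism between the two quotients is assembled from a sequence of
monomorphisms, extended to coverings, and dualized. Based Cartan subgroups
and their pairings are then transported along the chain.

We keep the Cayley transforms and the Hecht-Schmid identity, but carry less
along the chain. The character $\tau$ can be restricted to each torus, and
the restriction defines a standard representation. We do not ask whether
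this representation is irreducible, or whether the restriction determines
$\tau$. We prove only that each step passes to a direct summand. The first
representation is irreducible and the last is non-zero, so they are equal.
The step is short because we choose the strong real form in the \emph{later}
of two consecutive tori. It then automatically belongs to the earlier torus
as well, and acts on the intervening root $\mathrm{SL}_{2}$ as the
quasisplit form does. No maps between toral component groups are needed,
and the covering needs no separate treatment.

Besides the chain of Cayley transforms, we owe to \cite{AM} the cup product
evaluation in Lemma \ref{toruslem} and the factorization (\ref{factor}),
both of which are derived again here. We avoid $\rho$-shifts by describing
limits of discrete series through their infinitesimal and central
characters, as Langlands does and as Adams and Vogan do in \cite{AV16}. No
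result of \cite{AM} is assumed.

Section \ref{srf} recalls how a character of a toral component group gives a
strong real form. Section \ref{packets} puts the two constructions in a
common notation and states the results that we quote. The proof is in
Section \ref{comparison}.

\section{Strong real forms and pairings for tori}
\label{srf}

We identify $G$ with its complex points and write $\sigma$ for the
antiholomorphic involution defining the quasisplit form. Set
$G^{\Gamma}=G\rtimes\langle\delta_{q}\rangle$, where $\delta_{q}$ has order
two and acts by $\sigma$. Fix a Whittaker datum $\cW$ for $G^{\sigma}$.

A \emph{strong real form of type $J$} is an element $\delta\in G\delta_{q}$
with $\delta^{2}\in J$. Its centralizer in $G$ is a real group
$G(\R,\delta)$. Representations of strong real forms are pairs
$(\pi,\delta)$, with $\pi$ an admissible representation of $G(\R,\delta)$,
taken up to infinitesimal equivalence and conjugation by $G$. We call one
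pair a \emph{summand} of another if, after conjugation, they have the same
$\delta$ and the first representation is a direct summand of the second.
This relation is transitive.

A rigid inner twist is given, up to isomorphism, by a $G$-valued cocycle $z$
on a certain extension of $\Gamma$. The extension contains a preferred lift
$\tilde\sigma$ of complex conjugation, and
$z\mapsto z(\tilde\sigma)\delta_{q}$ is an equivalence between rigid inner
twists and strong real forms (\cite[Theorem 5.2]{Kal}). The twisted group
has real points $G(\R,z(\tilde\sigma)\delta_{q})$. This is how
$\pi_{\tau}^{\mathrm{KLS}}$ is regarded as a representation of a strong real
form.

For a subgroup $H\subset\dG$, let $H^{+}$ be its preimage in the dual group
of $G/J$. Let $T\subset G$ be a $\sigma$-stable maximal torus. Identify a
maximal torus $\cT\subset\dG$ with the dual of $T$ by a choice of Borel
subgroups, and let $\theta$ be the involution of $\cT$ dual to $\sigma$. A
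root $\beta$ of $T$ is then also a cocharacter of $\cT^{+}$, and its coroot
$\beta^{\vee}$ is a root of $\cT$. Put
$$\bar Y=X^{*}(\cT^{+})=X_{*}(T/J)
=\{\mu\in X_{*}(T)\otimes\mathbb{Q}:\exp(2\pi i\mu)\in J\}.$$
The last expression shows that the dual of $G/J$ is also the covering
attached to $J$ in \cite[Chapter 10]{ABV}.

The character group of $\cT^{\theta,+}=(\cT^{\theta})^{+}$ is
$\bar Y/(1-\sigma)X_{*}(T)$. A character $\chi$ of $\pi_{0}(\cT^{\theta,+})$
has finite order, so it is the restriction of some $\mu\in\bar Y$ with
$\sigma\mu=-\mu$. We say that such a $\mu$ \emph{represents} $\chi$, and set
$$\delta(\mu)=\exp(\pi i\mu)\,\delta_{q}.$$
This is a strong real form of type $J$, since its square is
$\exp(2\pi i\mu)$. Adding $(1-\sigma)\nu$ to $\mu$, with $\nu\in X_{*}(T)$,
conjugates $\delta(\mu)$ by $\nu(-1)\in T$.

\begin{lem}
\label{toruslem}
Suppose $\mu$ represents $\chi$. In both \cite{ABV} and \cite{Kal}, the
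class of strong real forms of $T$ paired with $\chi$ is the $T$-conjugacy
class of $\delta(\mu)$.
\end{lem}

\begin{proof}
In \cite{ABV} this is how the pairing is constructed (Propositions 9.8 and
9.10). Kaletha also passes from $\mu$ to $\chi$ by restriction
(\cite[Proposition 5.3]{Kal}). He attaches to $\mu$ a cocycle $z$ given by
a cup product (\cite[Sections 4.3, 4.6 and 5.2]{Kal}), namely
$$z(\tilde\sigma)=\prod_{\gamma\in\Gamma}
(\sigma\gamma\, n\mu)\bigl(l(\epsilon(\sigma,\gamma))\bigr).$$
Here $n\mu\in X_{*}(T)$, the function $l$ is an $n$-th root with $l(1)=1$
and $l(-1)=e^{\pi i/n}$, and $\epsilon$ is the $2$-cocycle defining
$W_{\R}$. As $\epsilon(\sigma,1)=1$ and $\epsilon(\sigma,\sigma)=-1$, the
product equals $(n\mu)(e^{\pi i/n})=\exp(\pi i\mu)$.
\end{proof}

\section{The two constructions of tempered L-packets}
\label{packets}

Fix a tempered $\phi$. The centralizer $\cL$ of $\phi(\C^{\times})$ in $\dG$
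is connected and reductive, and has the same rank as $\dG$. Write
$W_{\R}=\C^{\times}\cup j\C^{\times}$. Then $\theta=\Int(\phi(j))$ is an
involution of $\cL$ and $\dG_{\phi}=\cL^{\theta}$. We have
$$\phi(z)=z^{\lambda}\bar z^{\,\theta\lambda},\quad z\in\C^{\times},$$
with $\lambda$ in the centre of the Lie algebra of $\cL$. The element
$\exp(\pi i\lambda)\phi(j)$ used in \cite{ABV} induces the same involution
of $\cL$.

\subsection{Standard representations}
\label{standard}

A \emph{frame} $F$ consists of
\begin{enumerate}[label=(\roman*)]
\item a $\theta$-stable maximal torus $\cT\subset\cL$ and a $\sigma$-stable
maximal torus $T\subset G$;
\item an identification $X^{*}(T)=X_{*}(\cT)$, given by a choice of Borel
subgroups, under which $\sigma$ corresponds to $\theta$;
\item a positive system $\Psi$ for the imaginary roots of $T$ which makes
$\lambda$ dominant.
\end{enumerate}
Here a root $\alpha$ of $T$ is imaginary if $\sigma\alpha=-\alpha$ and real
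if $\sigma\alpha=\alpha$.

Let $A$ be the maximal split subtorus of $T$ and let $M$ be its centralizer
in $G$. The centralizer of $(\cT^{\theta})^{0}$ in $\dG^{\Gamma}$ is a Levi
subgroup containing $\phi(W_{\R})$, and it is an L-group for $M$. Conjugate
it to a standard Levi subgroup $\dM\rtimes\Gamma$ and write
$\phi(w)=m(w)\rtimes w$. Each $\nu\in X_{*}(A)$ is a $\Gamma$-invariant
character of $\dM$. Langlands' central character is the unitary character
$\omega_{F}$ of $A(\R)$ defined by
\begin{equation}
\label{omega}
\omega_{F}\circ\nu\ \text{ is the character of $\R^{\times}$ with
parameter }\ w\mapsto\nu(m(w)).
\end{equation}
It does not depend on the conjugating element. Indeed, two choices differ by
an element of $\dM$ and a $\Gamma$-fixed element of $\dG$, because
$\Gamma$-fixed elements of the Weyl group have $\Gamma$-fixed
representatives (\cite[Lemma 6.2]{Bor}).

Let $\delta\in T\delta_{q}$ be a strong real form. We write
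$D_{\delta}(\lambda,\Psi,\omega)$ for the limit of discrete series of
$M(\R,\delta)$ with Harish-Chandra parameter $\lambda$ and positive system
$\Psi$, on which $A(\R)$ acts by $\omega$. Discrete series are included. It
is irreducible or zero, and these data determine it because
$T(\R)=A(\R)T(\R)^{0}$. The \emph{standard representation} of the frame is
obtained by normalized parabolic induction:
$$I(F,\delta)=\mathrm{ind}_{M(\R,\delta)}^{G(\R,\delta)}\,
D_{\delta}(\lambda,\Psi,\omega_{F}).$$
It is unitary, and its class does not depend on the parabolic subgroup. This
is the language of Langlands and Shelstad. In \cite[Chapters 11--13]{ABV}
the same data are recorded as a limit character, that is, by means of a
character of a covering of $T(\R)$. For the passage between the two
languages see \cite[Sections 8--9]{AV92}, \cite[Sections 4 and 6]{AV16} and
\cite[Remark 2.7.4]{AIMV}.

We call $F$ \emph{generic} if $I(F,\delta_{q})$ has a Whittaker model for
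$\cW$. Such models are compatible with parabolic induction and with
translation within a chamber (\cite[Lemma 14.11 and pp.~161--162]{ABV}), so
this is a property of $(T,\Psi)$. It is the condition that fixes the base
point in both constructions (\cite[Definition 13.5 (e)]{ABV},
\cite[Section 5.6]{Kal}).

Finally, let $\tau$ be a character of $\cS_{\phi}$. Since
$\cT^{\theta,+}\subset\dG_{\phi}^{+}$, we may restrict $\tau$ to
$\cT^{\theta,+}$. Choose $\mu$ representing the restriction and set
$$I_{\tau}(F)=\bigl(I(F,\delta(\mu)),\,\delta(\mu)\bigr).$$
Conjugation by $T$ preserves $\lambda$, $\Psi$ and $\omega_{F}$. Hence
$\delta(\mu)$ may be replaced by any $T$-conjugate, and the class of
$I_{\tau}(F)$ does not depend on $\mu$.

\subsection{The two packets}

A root of $\cT$ in $\cL$ is \emph{noncompact imaginary} if $\theta$ fixes it
and acts by $-1$ on its root space. The torus $\cT$ is \emph{maximally
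split} in $\cL$ exactly when there is no such root
(\cite[Lemma 12.10]{ABV}, \cite[Proposition 6.70]{Kna}). In view of Lemma
\ref{toruslem}, the two constructions read as follows.

\begin{description}
\item[(ABV)] Let $F$ be any generic frame whose torus $\cT$ is maximally
split in $\cL$. Then $I_{\tau}(F)$ is non-zero and has a unique irreducible
quotient. This quotient is $\pi_{\tau}^{\mathrm{ABV}}$, whichever such frame
is used (\cite[Chapters 11--13]{ABV}, in particular (12.11) and Propositions
13.10, 13.12 and 13.13).

\item[(KLS)] There is a generic frame $F_{1}$, with the torus $\cT$
constructed by Shelstad, such that $I_{\tau}(F_{1})$ is irreducible for
every $\tau$. This representation is $\pi_{\tau}^{\mathrm{KLS}}$
(\cite{She}, \cite[Section 5.6 and Proposition 5.9]{Kal}).
\end{description}
We shall not need to know how Shelstad's torus is constructed.

\subsection{The Hecht-Schmid identity}

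Let $F$ be a generic frame and $\delta\in T\delta_{q}$ a strong real form.
Let $\beta$ be a real root of $T$ with
$\langle\lambda,\beta^{\vee}\rangle=0$, so that $\beta^{\vee}$ is a
$\theta$-fixed root of $\cT$ in $\cL$. The \emph{parity condition} for
$\beta$ (\cite[Definition 11.10]{ABV}) prescribes the sign
$\omega_{F}(\beta^{\vee}(-1))$. Its explicit form will not be needed. We
quote two facts, which are also used in \cite{AM}.

\begin{description}
\item[(P)] The root $\beta$ satisfies the parity condition if and only if
$\beta^{\vee}$ is noncompact (\cite[Proposition 13.12]{ABV}).

\item[(HS)] Suppose $\beta$ satisfies the parity condition. Choose root
vectors $E_{\pm\beta}$ fixed by $\delta$, with
$[E_{\beta},E_{-\beta}]=\beta^{\vee}$, and set
\begin{equation}
\label{cayley}
d=\exp\Bigl(\frac{\pi i}{4}(E_{\beta}+E_{-\beta})\Bigr),\qquad
T'=dTd^{-1}.
\end{equation}
Let $A'\subset A$ and $M'\supset M$ be the groups attached to $T'$, and
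transport roots and $\lambda$ to $T'$ by $d$. Let $\Psi_{+}\supset\Psi$ be a
positive system for the imaginary roots of $T'$ in which $\beta$ is simple
and for which $\lambda$ is dominant. Put $\Psi_{-}=s_{\beta}\Psi_{+}$ and
$D_{\pm}=D_{\delta}(\lambda,\Psi_{\pm},\omega_{F}|_{A'(\R)})$. Then
$$\mathrm{ind}_{M(\R,\delta)}^{M'(\R,\delta)}\,
D_{\delta}(\lambda,\Psi,\omega_{F})$$
is either equivalent to $D_{+}\oplus D_{-}$, or equivalent to each of
$D_{+}$ and $D_{-}$ (\cite[Section 5]{SV}, \cite[pp.~129--130]{ABV}).
\end{description}
In (HS) the character of $A'(\R)$ is forced, since $A'$ is central in $M'$.

\section{The comparison}
\label{comparison}

The theorem will follow by iterating one proposition.

\begin{prop}
\label{step}
Let $F$ be a generic frame whose torus $\cT$ is not maximally split in
$\cL$. Then there is a generic frame $F'$, with torus $\cT'$, such that
$\dim(\cT')^{\theta}<\dim\cT^{\theta}$ and $I_{\tau}(F')$ is a summand of
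$I_{\tau}(F)$ for every character $\tau$ of $\cS_{\phi}$.
\end{prop}

\subsection{The Cayley transform of a frame}

By hypothesis $\cT$ has a noncompact imaginary root $\beta^{\vee}$ in $\cL$.
The corresponding root $\beta$ of $T$ is real, and
$\langle\lambda,\beta^{\vee}\rangle=0$. Define $d$ and $T'$ by
(\ref{cayley}), using root vectors fixed by $\delta_{q}$. Define $c\in\cL$
by the same formula, using root vectors for $\pm\beta^{\vee}$, and put
$\cT'=c\cT c^{-1}$. Then $d$ centralizes $\ker\beta\subset T$, and $c$
centralizes $\ker\beta^{\vee}\subset\cT^{+}$.

We have $\sigma(d)=d^{-1}$ and $\theta(c)=c^{-1}$, and both $d^{2}$ and
$c^{2}$ represent the reflection $s_{\beta}$. It follows that $T'$ is
$\sigma$-stable and $\cT'$ is $\theta$-stable. Identify the lattices of
these tori with those of $T$ and $\cT$ by means of $d$ and $c$. Then both
new involutions become
$$\sigma'=s_{\beta}\sigma.$$
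So $T'$ and $\cT'$ satisfy (i) and (ii) in the definition of a frame, and
$\dim(\cT')^{\theta}=\dim\cT^{\theta}-1$. The element $\lambda$ is
unchanged, being central in the Lie algebra of $\cL$.

We next choose positive systems. Let $V$ be the $(-1)$-eigenspace of
$\sigma$ on $X^{*}(T)\otimes\R$. That of $\sigma'$ is $V\oplus\R\beta$. Take
$v\in V$ in general position in the open chamber of $\Psi$, and close to
$\frac12(\lambda-\sigma\lambda)=\frac12(\lambda-\sigma'\lambda)$. The only
imaginary roots of $T'$ orthogonal to $v$ are $\pm\beta$. Therefore
$$\Psi_{\pm}=\{\alpha:\sigma'\alpha=-\alpha,\
\langle v,\alpha^{\vee}\rangle>0\}\cup\{\pm\beta\}$$
are positive systems with the properties required in (HS). We obtain two
frames $F_{+}$ and $F_{-}$ on the tori $T'$ and $\cT'$.

\begin{lem}
\label{split}
Let $\delta=t\delta_{q}$ be a strong real form with
$t\in\ker\beta\subset T\cap T'$. Then $I(F,\delta)$ is either equivalent to
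$I(F_{+},\delta)\oplus I(F_{-},\delta)$, or equivalent to each of
$I(F_{+},\delta)$ and $I(F_{-},\delta)$.
\end{lem}

\begin{proof}
We have $(\cT'^{\,\theta})^{0}\subset(\cT^{\theta})^{0}$, so the Levi
subgroup of $\dG^{\Gamma}$ attached to $F$ lies in the one attached to
$F_{\pm}$. The two can be made standard simultaneously, and then the same
$m(w)$ occurs in (\ref{omega}) for both. Let $\nu\in X_{*}(A')$. It is fixed
by $d$, and $c\in\dM'$, so the character of $\dM'$ defined by $\nu$
restricts to the character of $\dM$ defined by $\nu$. Hence
$\omega_{F_{\pm}}=\omega_{F}|_{A'(\R)}$.

As $\beta(t)=1$, the vectors $E_{\pm\beta}$ are fixed by $\delta$. By (P) we
may apply (HS) to $\delta$, with the same element $d$. Now induce from
$M'(\R,\delta)$ to $G(\R,\delta)$.
\end{proof}

\subsection{A common strong real form}

\begin{lem}
\label{common}
Let $\tau$ be a character of $\cS_{\phi}$, and let $\mu'$ represent its
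restriction to $\cT'^{\,\theta,+}$. Then $\delta(\mu')=t\delta_{q}$ with
$t\in\ker\beta$. Moreover, $\delta(\mu')$ is $T$-conjugate to $\delta(\mu)$
for some $\mu$ representing the restriction of $\tau$ to $\cT^{\theta,+}$.
\end{lem}

\begin{proof}
Since $\theta$ fixes $\beta$, the connected group $\beta(\C^{\times})$ lies
in $\cT^{\theta,+}$, and $\tau$ is trivial on it. Let $C$ be the kernel of
$\beta^{\vee}$ on $\cT^{\theta,+}$. As $\beta^{\vee}$ maps
$\beta(\C^{\times})$ onto $\C^{\times}$, we have
\begin{equation}
\label{factor}
\cT^{\theta,+}=\beta(\C^{\times})\,C.
\end{equation}
The element $c$ centralizes $C$. Thus $C\subset\cT'^{\,\theta,+}$ and
$\mu'=\tau$ on $C$.

The element $\beta(-1)$ belongs to both factors of (\ref{factor}), so
$$(-1)^{\langle\beta,\mu'\rangle}=\tau(\beta(-1))=1.$$
Write $\langle\beta,\mu'\rangle=2k$ with $k\in\mathbb{Z}$. Then
$t=\exp(\pi i\mu')$ satisfies $\beta(t)=1$. In particular $d$ fixes $t$, and
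it makes no difference whether the exponential is taken in $T$ or in $T'$.

Set $\mu=\mu'-k\beta^{\vee}\in\bar Y$. Then $\sigma'\mu=-\mu$ and
$\langle\beta,\mu\rangle=0$, whence $\sigma\mu=-\mu$. On
$\beta(\C^{\times})$ both $\mu$ and $\tau$ are trivial, and on $C$ we have
$\mu=\mu'=\tau$. By (\ref{factor}), $\mu$ represents the restriction of
$\tau$ to $\cT^{\theta,+}$. Finally, $a=\beta^{\vee}(i^{k})\in T$ satisfies
$\sigma(a)=a^{-1}$, and so
$$a\,\delta(\mu)\,a^{-1}=a^{2}\exp(\pi i\mu)\,\delta_{q}
=\exp(\pi i\mu')\,\delta_{q}=\delta(\mu').$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Apply Lemma \ref{split} with $t=1$. Since $I(F,\delta_{q})$ has a Whittaker
model for $\cW$, so does one of $I(F_{\pm},\delta_{q})$. Let $F'$ be the
corresponding frame. It is generic.

Given $\tau$, take $\delta=\delta(\mu')$ as in Lemma \ref{common}. Then
$I_{\tau}(F')$ is the class of $(I(F',\delta),\delta)$ by definition, and
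$I_{\tau}(F)$ is the class of $(I(F,\delta),\delta)$ by that lemma. By Lemma
\ref{split}, $I(F',\delta)$ is a direct summand of $I(F,\delta)$.
\end{proof}

\subsection{The proof of Theorem \ref{mainthm}}

Start with the frame $F_{1}$ of (KLS) and apply Proposition \ref{step} for
as long as possible. The dimension of $\cT^{\theta}$ drops at each step, so
we arrive at a generic frame $F$ whose torus is maximally split in $\cL$.
For every $\tau$, the representation $I_{\tau}(F)$ is a summand of the
irreducible representation $I_{\tau}(F_{1})=\pi_{\tau}^{\mathrm{KLS}}$. By
(ABV) it is non-zero, so it equals $\pi_{\tau}^{\mathrm{KLS}}$. It is
therefore its own irreducible quotient, and that quotient is
$\pi_{\tau}^{\mathrm{ABV}}$. \qed

\end{document}
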